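\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A sharp regularization threshold for one-dimensional growth in aggregate Loewner evolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the growth model $\mathrm{ALE}(0,\eta)$ with slit particles of capacity $c$ and regularization $\sigma$. For every $\eta\ge1$ we find, uniformly in $\sigma$, the asymptotic probability that each particle attaches to its predecessor. For $\eta>1$ it tends to $1$ exactly when $\sigma=o(c^{(\eta+1)/(2(\eta-1))})$, and the cluster then converges to a slit. This improves the theorem of Sola, Turner and Viklund for every $\eta>1$ and settles the borderline case $\eta=1$. For $1<\eta<2$ the exponent is also optimal for the shape: at the threshold, the slit splits with positive probability.
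\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Conformal aggregation with slit particles}
In Laplacian growth, harmonic measure favors the protruding parts of a cluster. A basic question is when this effect is strong enough for one tip to capture all the growth. In the plane it can be posed in terms of iterated conformal maps, following Hastings and Levitov \cite{HL}.

Let $\Delta=\{|z|>1\}$. Let $f_t(z)=e^tz+O(1)$ map $\Delta$ conformally onto $\Delta\setminus(1,1+d(t)]$, and put $f_t^\theta(z)=e^{i\theta}f_t(e^{-i\theta}z)$. The slit is the image of the arc $|\arg z|<\beta_t$, where $\cos(\beta_t/2)=e^{-t/2}$. Given $c>0$ and angles $\theta_1,\theta_2,\dots$, set
\[
\Phi_n=f_c^{\theta_1}\circ\dots\circ f_c^{\theta_n},\qquad K_n=\mathbb C\setminus\Phi_n(\Delta),\qquad \beta=\beta_c\sim2c^{1/2}.
\]
We choose the angles so that $u_n=\theta_n-\theta_{n-1}\in[-\pi,\pi)$. Particle $n$ is attached to particle $n-1$ precisely when $|u_n|<\beta$.

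\subsection{Aggregate Loewner evolution}
The model $\mathrm{ALE}(0,\eta)$ was introduced by Sola, Turner and Viklund \cite{STV}. In it $\theta_1$ is uniform and, given the $\sigma$-algebra $\cF_n$ generated by $\theta_1,\dots,\theta_n$, the angle $\theta_{n+1}$ has density proportional to
\[
|\Phi_n'(e^{\sigma+i\theta})|^{-\eta}.
\]
Here $\sigma=\sigma(c)>0$ is a regularization parameter. Fix $T>0$ and let
\[
N=\lfloor T/c\rfloor,\qquad \Omega_N=\{|u_n|<\beta\text{ for }2\le n\le N\}.
\]
The main theorem of \cite{STV} says that $\PP(\Omega_N)\to0$ if $\eta<1$. If $\eta>1$, it says that $\PP(\Omega_N)\to1$ and that the cluster converges to a disk with one slit, provided $\sigma<c^\gamma$ with
\begin{equation}\label{old}
\gamma>\frac{\eta^2+2\eta-1}{2(\eta-1)^2}\quad(\eta<3),\qquad
\gamma>\frac{2\eta+1}{2(\eta-1)}\quad(3\le\eta<7),\qquad \gamma>\frac54\quad(\eta\ge7).
\end{equation}
The same paper treats a simplified Markov model, in which the cluster is replaced by a straight slit before each angle is drawn. For that model it shows that $\gamma>\gamma_*$ suffices, where
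\[
\gamma_*=\frac{\eta+1}{2(\eta-1)}.
\]

Later work has concerned other regimes. Norris, Silvestri and Turner \cite{NST1,NST2} proved convergence to a disk for $\eta\le1$ under conditions that require $\sigma\gg c^{1/2}$. Higgs \cite{Hig1} found an $\mathrm{SLE}_4$ limit for $\eta<-2$. The closest result to ours is \cite{Hig2}. There $\eta>1$, $\sigma=c^\gamma$ with $\gamma=\max\{2(\eta+2)/(\eta-1),8\}$, and the process starts from several macroscopic slits. The limit is the Laplacian path model of Carleson and Makarov \cite{CM}. To our knowledge, \eqref{old} has remained the best condition for growth from a disk.

\section{Overview of results}
Define a probability density $g$ on $[-\pi,\pi]$, and its tail $p$, by
\[
I=\int_{-\pi}^{\pi}|x+i\sigma|^{-\eta}dx,\qquad g(x)=I^{-1}|x+i\sigma|^{-\eta},\qquad p=\int_{\beta\le|x|\le\pi}g(x)\,dx.
\]
As $c\to0$ and $\sigma/\beta\to0$,
\begin{equation}\label{pasym}
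p\sim\frac{\Gamma(\eta/2)}{\sqrt\pi\,\Gamma((\eta+1)/2)}\Big(\frac\sigma\beta\Big)^{\eta-1}\quad(\eta>1),\qquad
p\sim\frac{\log(1/\beta)}{\log(1/\sigma)}\quad(\eta=1).
\end{equation}
Set $\kappa_1=1$ and, for $\eta>1$,
\[
\kappa_\eta=1+(\eta-1)\int_0^1\Big(1-\prod_{m\ge1}\frac1{1+\omega_m(s)}\Big)\frac{ds}{s^\eta},\qquad
\omega_m(s)=\Big(\frac{s^4}{m(m+s^2)}\Big)^{\eta/2}.
\]
The integral is finite because $\omega_m(s)\le s^{2\eta}m^{-\eta}$.

\begin{theorem}[Ancestral line and convergence]\label{main}
For all $\eta\ge1$ and $T>0$,
\[
\lim_{c\to0}\ \sup_{\sigma>0}\big|\PP(\Omega_N)-e^{-\kappa_\eta Np}\big|=0.
\]
If $Np\to0$, then for every $r>1$,
\[
\max_{n\le N}\sup_{|z|>r}|\Phi_n(z)-f_{cn}^{\theta_1}(z)|\to0\quad\text{in probability},
\]
and the Hausdorff distance between $K_n$ and $\mathbb C\setminus f_{cn}^{\theta_1}(\Delta)$ tends to $0$ in probability, uniformly in $n\le N$.
\end{theorem}

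For $\eta>1$ it follows that $\PP(\Omega_N)\to1$ if and only if $\sigma c^{-\gamma_*}\to0$, and that $\PP(\Omega_N)\to0$ if and only if $\sigma c^{-\gamma_*}\to\infty$. The exponent $\gamma_*$ is smaller than the bound \eqref{old} for every $\eta>1$. It is $3/2$ instead of $7/2$ at $\eta=2$, and $5/6$ instead of $3/2$ at $\eta=4$. As $\eta\to\infty$ it tends to $1/2$, the exponent of the particle size. For $\eta=1$, the choice $\sigma=c^{\lambda/c}$ gives $\PP(\Omega_N)\to e^{-T/(2\lambda)}$.

The term $1$ in $\kappa_\eta$ counts particles that miss their predecessor outright. The integral counts a second mechanism: a particle lands on the side of its predecessor, and the tip it leaves exposed attracts a later particle.

It is suggested in \cite{STV} that one misplaced particle might split the slit. We show that this does happen.

\begin{theorem}[Splitting]\label{split}
Let $1<\eta<2$ and suppose that $Np\to\lambda\in(0,\infty)$. For every $r>1$ there is $\alpha>0$ such that
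\[
\liminf_{c\to0}\PP\Big(\inf_\theta\sup_{|z|=r}|\Phi_N(z)-f^\theta_{cN}(z)|\ge\alpha\Big)\ge\alpha.
\]
\end{theorem}

Thus for $1<\eta<2$, convergence to a slit holds for every choice of $\sigma<\sigma_0(c)$ if and only if $\sigma_0=o(c^{\gamma_*})$. For other $\eta$ we do not decide whether the slit survives once the ancestral line breaks, and we make no claim about the shape when $Np\to\infty$.

\subsection{A related random walk}
Below the threshold, the angles behave like a random walk with step density $g$.

\begin{theorem}[Fluctuations]\label{fluct}
Suppose that $Np\to0$. If $1<\eta<3$, the total variation distance between $(u_2,\dots,u_N)$ and an i.i.d.\ sequence with density $g$ tends to $0$. If $\eta>3$, then
\[
\sigma^{-1}\sqrt{(\eta-3)c}\;\big(\theta_{1\vee\lfloor t/c\rfloor}-\theta_1\big),\qquad 0\le t\le T,
\]
converges in law to a standard Brownian motion.
\end{theorem}

This covers the case $\eta=4$, $\sigma=c$, for which random fluctuations were seen numerically in \cite[Figure 2(c)]{STV}.

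\subsection{Outline of the proofs and organization of the paper}
The argument in \cite{STV} needs all angles to stay within a small multiple of $\beta$ of $\theta_1$. For $\eta>3$ this fails well before the threshold. We ask only that the angles satisfy a H\"older condition with exponent below $1/2$. Under that condition we bound $1/|\Phi_n'|$ by its value for a straight slit plus one explicit pole for each old tip.

Section \ref{flows} sets up the Loewner flow. Section \ref{last} gives estimates that hold for every sequence of angles. Section \ref{proofs} proves the theorems, assuming two deterministic lemmas. These are proved in Section \ref{det}.

\subsubsection*{Notation}
Throughout, $c$ is small and $n\le2N$. We write $\|w\|=\dist(w,2\pi\ZZ)$ and extend $g$ periodically. Constants $A$, and those implied by $\lesssim$, $\asymp$ and $O(\cdot)$, may depend on $\eta$, on $T$, and on a bound for $Np$ when one is assumed. Other dependence is indicated.

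\section{Loewner flows}\label{flows}
\subsection{Logarithmic coordinates}
For $z$ in the upper half-plane $\HH$ put $\psi_n(z)=\overline{\Phi_n(e^{i\bar z})}$. This function is holomorphic, and $\psi_0(z)=e^{-iz}$. The conditional density of $u_{n+1}$ is
\[
h_n(x)\propto|\psi_n'(\theta_n+x+i\sigma)|^{-\eta}.
\]
The slit map satisfies $(f_c(z)+1)^2/f_c(z)=e^c(z+1)^2/z$. Hence $\psi_n(\theta_n+w)=\psi_{n-1}(\theta_n+F(w))$, where
\begin{equation}\label{F}
\cos\tfrac F2=e^{c/2}\cos\tfrac w2,\qquad \sin^2\tfrac F2=e^c\big(\sin^2\tfrac w2-\sin^2\tfrac\beta2\big),\qquad F'=e^{c/2}\frac{\sin(w/2)}{\sin(F/2)}.
\end{equation}

Call the time interval $((k-1)c,kc]$ \emph{step $k$}, and let the driving function be $\xi_t=\theta_k$ during step $k$. Loewner's equation reads
\begin{equation}\label{ode}
\partial_tZ=\cot(w/2),\qquad w=Z-\xi_t=X+iY.
\end{equation}
The \emph{orbit} of $z\in\HH$ is the solution on $[0,nc]$ with $Z(nc)=z$. We write $Z'=\partial_zZ$ and
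\[
Z_k=Z(kc),\qquad W_k=Z_k-\theta_k,\qquad V_k=Z_k-\theta_{k+1}.
\]
Then $\psi_n(z)=\psi_k(Z_k)$, $V_k=F(W_{k+1})$ and $W_k=V_k+u_{k+1}$. By \eqref{F}, for $l<n$,
\begin{equation}\label{prod}
Z_l'=e^{(n-l)c/2}\,\frac{\sin(W_n/2)}{\sin(V_l/2)}\prod_{l<k<n}\frac{\sin(W_k/2)}{\sin(V_k/2)}.
\end{equation}
By \eqref{ode},
\begin{equation}\label{parts}
\partial_t\re Z=\frac{\sin X}{2|\sin(w/2)|^2},\qquad \partial_tY=-\frac{\sinh Y}{2|\sin(w/2)|^2},\qquad \partial_t\log Z'=-\frac1{2\sin^2(w/2)}.
\end{equation}
So, as time runs backward, $\re Z$ moves toward the nearest point of $\xi_t+2\pi\ZZ$, and both $Y$ and $|Z'|\tanh(Y/2)$ are nondecreasing. For bounded $\im z$ we also have $Y^2\le(\im z)^2+A(nc-t)$.

\subsection{Distortion}
We use Koebe's distortion theorems, for which see \cite[Chapter 1]{Pom}.

\begin{lemma}
For any angles, real $x$, and $0<y\le y'$ in a bounded range,
\begin{gather}
|(\log\psi_n')'(x+iy)|\lesssim y^{-1},\qquad |(\log\psi_n')''(x+iy)|\lesssim y^{-2},\label{D1}\\
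|\psi_n'(x+iy')|/y'\lesssim|\psi_n'(x+iy)|/y,\label{D2}\\
|\psi_n'(x+iy)|\gtrsim\min\{1,\,y/\sqrt{nc}\}.\label{D3}
\end{gather}
For $y\ge1$, \eqref{D1} holds with right-hand sides equal to $1$.
\end{lemma}
\begin{proof}
The map $\psi_n$ is univalent in the disk of radius $y\wedge\pi$ about $x+iy$, which gives \eqref{D1}. The function $\phi(\zeta)=1/\Phi_n(1/\zeta)$ is univalent in the unit disk. Hence $\partial_r\log|\phi'(re^{i\theta})|\ge(2r-4)/(1-r^2)$, that is, $|\phi'|(1+r)^3/(1-r)$ is nondecreasing along radii. Since $1\le|\Phi_n(\zeta)/\zeta|\le4e^{nc}$, this gives \eqref{D2}. If $y\ge\sqrt{nc}$, then $|Z_0'|\ge e^{-2}$ by \eqref{parts}. Together with \eqref{D2} this gives \eqref{D3}.
\end{proof}

\begin{lemma}\label{disc}
Let $x(t)$, $t_1\le t\le t_2$, be a real solution of \eqref{ode} with $\|x(t)-\xi_t\|\ge2\rho$ for $t>t_1$. The flow map $G$ from time $t_1$ to time $t_2$ is then defined and univalent on $|\zeta-x(t_1)|<\rho$. For $|\zeta-x(t_1)|\le\rho/2$,
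\[
|G'(\zeta)|\asymp G'(x(t_1)),\qquad |G(\zeta)-x(t_2)|\asymp G'(x(t_1))\,|\zeta-x(t_1)|.
\]
\end{lemma}
\begin{proof}
Within distance $\rho$ of $x(t)$ we have $|Y|\le\|X\|$, so $2\re\sin^2(w/2)=1-\cos X\cosh Y\ge0$. The derivative of $\cot(w/2)$ therefore has nonpositive real part there, and the distance from a solution to $x(t)$ cannot increase. Koebe's theorems give the two estimates.
\end{proof}

\section{Analysis of the last particle}\label{last}
\subsection{Pointwise estimates}
Put $Q_n=|\psi_n'(\theta_n+i\beta)|$ for $n\ge1$.

\begin{lemma}\label{tip}
For any angles, if $|\re w|\le\beta$ and $0<\im w\le\beta$, then
\[
\im F(w)\ge|F(w)|/2,\qquad |\psi_n'(\theta_n+w)|\gtrsim Q_n|w|/\beta.
\]
If also $|\re w|\le\beta/2$, the second relation holds with $\asymp$.
\end{lemma}
\begin{proof}
We have $\re\sin^2(w/2)\le\sin^2(\beta/2)$. By \eqref{F}, $\re\sin^2(F/2)\le0$ and $|F|\le2\beta$, which gives the first claim. By \eqref{D1} and \eqref{D2},
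\[
|\psi_{n-1}'(\theta_n+F)|\gtrsim|\psi'_{n-1}(\theta_n+i\beta)|\,|F|/\beta\asymp Q_n|F|/\beta.
\]
When $|\re w|\le\beta/2$ we have $|F|\asymp\beta$, and the two sides are comparable. Now multiply by $|F'|\asymp|w|/|F|$.
\end{proof}

\begin{lemma}\label{onestep}
For any angles and any $\sigma>0$, $\PP(|u_{n+1}|\ge\beta\mid\cF_n)\gtrsim p$. If $\sigma\le\beta$, then
\begin{equation}\label{dom}
\int_{-\pi}^\pi|\psi_n'(x+i\sigma)|^{-\eta}dx\gtrsim(\beta/Q_n)^\eta I,\qquad h_n(x)\lesssim g(x)\quad\text{for }|x|\le\beta.
\end{equation}
\end{lemma}
\begin{proof}
If $\sigma>\beta$, the values of $h_n$ on $[-2\beta,2\beta]$ are comparable by \eqref{D1}, so the probability is bounded below.

Let $\sigma\le\beta\le r\le\pi/2$. On the rectangle $[r,2r]+i[\sigma,r]$, the function $\log\psi_n'(\theta_n+w)-\log\psi_n'(\theta_n+ir)$ is $O(1+\log(r/\im w))$ by \eqref{D1}. Its integrals over the top and the vertical sides are thus $O(r)$. By Cauchy's theorem, so is its integral over the bottom. Jensen's inequality and \eqref{D2} give
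\begin{equation}\label{jensen}
\int_r^{2r}|\psi_n'(\theta_n+x+i\sigma)|^{-\eta}dx\gtrsim r\,|\psi_n'(\theta_n+ir)|^{-\eta}\gtrsim(\beta/Q_n)^\eta r^{1-\eta}.
\end{equation}
Summing over $r=2^j\beta$, the mass of $\{|x|\ge\beta\}$ is $\gtrsim(\beta/Q_n)^\eta Ip$. By Lemma \ref{tip}, the mass of $\{|x|<\beta\}$ is $\asymp(\beta/Q_n)^\eta I(1-p)$. These two estimates and Lemma \ref{tip} give all the claims.
\end{proof}

\begin{lemma}\label{local}
Let $c\to0$ and $n\to\infty$, and suppose that $u_{n-j}/\beta\to0$ for each fixed $j\ge0$. Then
\[
|\psi_n'(\theta_n+\beta\zeta)|=(1+o(1))\,Q_n|\zeta|,
\]
uniformly for $\zeta\in\HH$ in any compact subset of $\overline\HH\setminus\{\pm\sqrt j:j\ge1\}$.
\end{lemma}
\begin{proof}
By \eqref{F}, $F(\beta\zeta)/\beta\to(\zeta^2-1)^{1/2}$ locally uniformly in $\overline\HH$. Here and below, the root lies in the same closed quadrant as $\zeta$. So for fixed $j\ge1$, both $V_{n-j}/\beta$ and $W_{n-j}/\beta$ tend to $(\zeta^2-j)^{1/2}\ne0$. For fixed $m$, \eqref{prod} gives $|Z_{n-m}'|=(1+o(1))|\zeta|\,|\zeta^2-m|^{-1/2}$. Now $(\zeta^2-m)^{1/2}=i\sqrt m\,(1+O(1/m))$. By \eqref{D1}, $|\psi_{n-m}'(Z_{n-m})|$ is therefore independent of $\zeta$ up to a factor $1+O(1/m)+o(1)$. Compare with $\zeta=i$ and let $m\to\infty$.
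\end{proof}

\subsection{Moment bounds}
Lemma \ref{onestep} gives $\PP(\Omega_N)\le e^{-(N-1)p/A}$, which proves Theorem \ref{main} along sequences with $Np\to\infty$. Passing to subsequences, \emph{we assume from now on that $Np$ is bounded}. Then $\sigma/\beta\to0$. Put
\[
m_q=\int_{-\beta}^\beta\Big|\frac{x+i\sigma}\beta\Big|^qg(x)\,dx,\qquad e_n=I^{-1}(nc)^{-\eta/2}.
\]
We have $I^{-1}\asymp p\beta^{\eta-1}$ if $\eta>1$, and $I^{-1}\asymp p/\log N$ if $\eta=1$. Direct integration gives
\begin{equation}\label{mom}
m_q\lesssim_q p\lesssim N^{-1}\quad(q>\eta-1),\qquad m_2\lesssim N^{-4\mu},\qquad \sum_{n\le2N}e_n=o(1),
\end{equation}
for some $\mu=\mu(\eta)\in(0,1/8]$, which we now fix. For the middle bound when $\eta>1$, take $0<q<2\wedge(\eta-1)$ and use $m_2\lesssim m_q\lesssim(\sigma/\beta)^q\lesssim N^{-q/(\eta-1)}$.

\section{Ancestral lines, convergence and splitting}\label{proofs}
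For $L\ge2$, let $\cR_n(L)$ be the set of $u=(u_2,\dots,u_n)$ such that
\[
|u_k|\le(1-L^{-1})\beta,\qquad |\theta_k-\theta_l|\le L\beta|k-l|^{1/2-\mu}\qquad(k,l\le n).
\]
This set is convex and symmetric. For $1\le k<n$, let $x_{k,n}$ be the value at time $nc$ of the real solution of \eqref{ode} started from $\theta_k$ at time $kc$. It is the preimage of the tip of particle $k$; if $u_{k+1}=0$ we define it arbitrarily. Put
\[
r_{k,n}=\frac{u_{k+1}^2}{\beta^2(n-k)},\qquad P_n=\sum_{k<n}r_{k,n}^\eta .
\]
The following lemma is proved in Section \ref{onearm}.

\begin{lemma}\label{key}
Let $u\in\cR_n(L)$. For small $c$, the following hold with constants depending on $L$.
\begin{itemize}
\item[(i)] If $|\re z-\theta_n|\le2\beta$ and $\beta/2\le\im z\le2\beta$, then $\im Z_k\asymp\beta(n-k+1)^{1/2}$ and $|Z_k'|\asymp(n-k+1)^{-1/2}$ for $0\le k\le n$. In particular $Q_n\asymp n^{-1/2}$.
\item[(ii)] If $0<\im z\le1$, then
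\[
\frac1{|\psi_n'(z)|}\lesssim1+\sqrt{nc}\,\Big(\frac1{\|z-\theta_n\|}+\max_{k<n}\frac{r_{k,n}}{\|z-x_{k,n}\|}\Big).
\]
\end{itemize}
\end{lemma}

Together with \eqref{dom}, this shows that on $\cR_n(L)$,
\begin{equation}\label{hbound}
h_n(x)\le A_L\Big(g(x)+e_n+\sum_{k<n}r_{k,n}^\eta\,g(x+\theta_n-x_{k,n})\Big).
\end{equation}

\subsection{Regularity of the angle sequence}\label{aux}
Let $\tau$ be the first $n$ with $|u_n|\ge\beta$, so that $\Omega_N=\{\tau>N\}$. Let $\chi\le\tau$ be the first $n$ with $(u_2,\dots,u_n)\notin\cR_n(L)$.

\begin{proposition}\label{reg}
We have $\limsup_{c\to0}\PP(\chi\le N,\ \chi<\tau)\le A/L$, with $A$ independent of $L$.
\end{proposition}

We prove this by comparison with an auxiliary chain that is symmetric and contractive. For $|x|\le\beta/2$ and $w=x+i\sigma$, we have $h_n(x)\propto g(x)e^{\ell_n(x;u)}$, where
\[
\ell_n(x;u)=-\eta\log\Big|\frac{F'(w)}{wF''(0)}\Big|-\eta\log\Big|\frac{\psi_{n-1}'(\theta_n+F(w))}{\psi_{n-1}'(\theta_n+F(0))}\Big|.
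\]
By \eqref{F}, $|F(w)-F(0)|\lesssim|w|^2/\beta$. Using \eqref{F}, \eqref{D1} and reflection symmetry, we get
\begin{equation}\label{l1}
|\ell_n(x;u)|\le A|w|^2/\beta^2,\qquad \ell_n(-x;-u)=\ell_n(x;u).
\end{equation}

Fix $v$ on the segment from $F(0)$ to $F(w)$, and consider the orbit of $\theta_n+v$ from time $(n-1)c$. For $1\le k<n$,
\[
\psi_{n-1}(\theta_n+v)=\psi_k(\theta_k+u_{k+1}+V_k).
\]
Neither the function $|\psi_k'(\theta_k+\cdot)|$ nor the map $v\mapsto V_k$ depends on $u_{k+1}$. So the derivative of $\log|\psi'_{n-1}(\theta_n+v)|$ with respect to $u_{k+1}$ is $\re(\log\psi_k')'(Z_k)$. By \eqref{D1} and Lemma \ref{key}(i), the gradient of this quantity in $v$ is at most $A|Z_k'|(\im Z_k)^{-2}\le A_L\beta^{-2}(n-k)^{-3/2}$. Since $\cR_n(L)$ is convex, any two of its points $u,u'$ satisfy
\begin{equation}\label{l2}
|\ell_n(x;u)-\ell_n(x;u')|\le A_L\frac{|w|^2}{\beta^3}\,|u-u'|_n,\qquad |u|_n:=\sum_{k=2}^n\frac{|u_k|}{(n-k+1)^{3/2}}.
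\end{equation}

We extend $\ell_n(x;\cdot)$ from $\cR_n(L)$ to $\mathbb R^{n-1}$ so that \eqref{l1} and \eqref{l2} still hold. To do so, take the infimum over $u'\in\cR_n(L)$ of $\ell_n(x;u')+A_L|w|^2\beta^{-3}|u-u'|_n$, truncate it at $\pm A|w|^2/\beta^2$, and average over the reflection $(x,u)\mapsto(-x,-u)$. Let $(\hat u_n)$ be the chain with transition densities $\hat h_n(x|u)\propto g(x)e^{\ell_n(x;u)}$ on $[-\beta/2,\beta/2]$. Its law is symmetric. With constants independent of $L$,
\begin{equation}\label{hhat}
\hat h_n(x|u)=g(x)\big(1+O(|w|^2\beta^{-2}+m_2+p)\big).
\end{equation}
By \eqref{l2}, $|\hat h_n(x|u)-\hat h_n(x|u')|\le A_Lg(x)(|w|^2\beta^{-2}+m_2)|u-u'|_n/\beta$. Integrating against $|x|\le\beta$ bounds the Wasserstein distance:
\begin{equation}\label{wass}
\mathcal W_1\big(\hat h_n(\cdot|u),\hat h_n(\cdot|u')\big)\le\varrho\,|u-u'|_n,\qquad \varrho=A_Lm_2\to0.
\end{equation}
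The next lemma is an instance of the martingale method for contractive chains; compare \cite{DeF,DoF}.

\begin{lemma}\label{conc}
Let $S$ be an odd function of $(\hat u_2,\dots,\hat u_N)$ that is $\lambda_k$-Lipschitz in $\hat u_k$, where $\lambda_k\le1$ and $\sum\lambda_k\le j$. For $q\ge2$ and small $c$,
\[
\EE|S|^q\le A_q\beta^q\big((jm_2)^{q/2}+jm_q\big),
\]
with $A_q$ independent of $L$.
\end{lemma}
\begin{proof}
By symmetry $\EE S=0$. Let $S_k=\EE(S\mid\hat u_2,\dots,\hat u_k)$. Integrate out one variable at a time and use \eqref{wass}. This shows that $S_k$ is $\lambda_k'$-Lipschitz in $\hat u_k$, where
\[
\lambda_k'=\lambda_k+\varrho\sum_{l>k}(l-k)^{-3/2}\lambda_l'.
\]
Once $\varrho\le1/6$, we get $\max\lambda_k'\le2$ and $\sum\lambda_k'\le2j$. The martingale differences $D_k=S_k-S_{k-1}$ satisfy $|D_k|\le\lambda_k'(|\hat u_k|+\EE_{k-1}|\hat u_k|)$, where $\EE_{k-1}$ is expectation given the past. Burkholder's inequality \cite[Theorem 21.1]{Bur} gives
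\[
\EE|S|^q\le A_q\Big(\EE\big(\textstyle\sum\EE_{k-1}D_k^2\big)^{q/2}+\sum\EE|D_k|^q\Big).
\]
Since $\hat h_n\lesssim g$, the result follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reg}]
Fix $q>\max\{\eta-1,1/\mu\}$. Let $S$ be a sum of $j$ consecutive $\hat u_k$. By Lemma \ref{conc} and \eqref{mom},
\[
\PP(|S|>R\beta j^{1/2-\mu})\lesssim R^{-q}\big(N^{-\mu q}+N^{-1}j^{1-(1/2-\mu)q}\big).
\]
There are at most $N/j$ dyadic blocks of length $j$, so the sum over all dyadic blocks is $O(R^{-q})$. Every interval is a disjoint union of dyadic blocks, with at most two of each length. Hence, with probability at least $1-A/L$, the partial sums of $\hat u$ satisfy the H\"older condition with constant $L/2$.

For $n<\chi$, the law of $u_{n+1}$ given $\cF_n$ and $|u_{n+1}|\le\beta/2$ is $\hat h_n(\cdot|u)$. Couple the two chains step by step: first decide whether $|u_{n+1}|\le\beta/2$, and if so use an optimal coupling for \eqref{wass}. Let $\delta_k=|u_k-\hat u_k|\mathbf 1_{\{k\le\chi,\,k<\tau\}}$. By \eqref{dom}, $\PP(\beta/2<|u_{n+1}|<\beta)\lesssim1/N$. Therefore
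\[
\EE\delta_{n+1}\le\varrho\sum_{k\le n}(n-k+1)^{-3/2}\,\EE\delta_k+A\beta/N.
\]
Summing over $n$ gives $\EE\sum_{k\le N}\delta_k\lesssim\beta$. So $\sum\delta_k\le L\beta/2$ with probability at least $1-A/L$. Finally, by \eqref{dom}, the probability that some $|u_k|$ with $k\le N$ lies in $((1-L^{-1})\beta,\beta)$ is at most $A/L$. Outside these three exceptional events, $\chi\le N$ forces $\chi=\tau$.
\end{proof}

\subsection{The ancestral line and the slit limit}
\begin{proof}[Proof of Theorem \ref{main}]
We show that, uniformly in $m\le N$,
\begin{equation}\label{renew}
\PP(\tau\le m)=\kappa_\eta\,p\sum_{n=1}^{m-1}\PP(\tau>n)+o(1).
\end{equation}
Since $Np$ is bounded, the discrete Gronwall inequality then gives $\PP(\tau>N)=(1-\kappa_\eta p)^{N-1}+o(1)$, as required. In Steps 1--3 we take $\eta>1$, and fix $L$, $\delta\in(0,1)$ and an integer $M\ge1$.

\medskip\emph{Step 1: calm times.} Call $n$ \emph{calm} if $1+\log N<n<\chi$ and $|u_k|\le\beta/\log N$ for $n-\log N<k\le n$. By \eqref{dom},
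\begin{equation}\label{mid}
\PP(s\beta\le|u_{n+1}|<\beta\mid\cF_n)\lesssim p\,s^{1-\eta},\qquad 0<s<1.
\end{equation}
So the expected number of $n<\chi\wedge N$ that are not calm is $O(\log^\eta N)$.

At a calm time $P_n=o(1)$. By \eqref{hbound}, $h_n$ then gives mass $1-o(1)$ to $[-\beta/2,\beta/2]$. Lemma \ref{local} now shows that $h_n/g\to1$, uniformly for $x/\beta$ in compact subsets of $\mathbb R\setminus\{\pm\sqrt j:j\ge1\}$. The compact set can be chosen so that the rest of $\{|x|\ge\delta\beta\}$ has $g$-mass an arbitrarily small multiple of $p$. Using \eqref{hbound} on that part, we obtain
\begin{equation}\label{calm}
\int_{|x|\ge\delta\beta}|h_n-g|\,dx\le o(p)+A_L(P_n+e_n),
\end{equation}
uniformly over calm histories. In the variable $s=x/\beta$, the measure $p^{-1}g\,dx$ converges in total variation on $\{|s|\ge\delta\}$ to $\frac12(\eta-1)|s|^{-\eta}ds$.

\medskip\emph{Step 2: an exposed tip.} Suppose that $n$ is calm, that $u_{n+1}=s\beta$ with $0<|s|<1$ fixed, and that $|u_{n+2}|,\dots,|u_{n+m}|\le\beta/\log N$ with $m\ge1$ fixed. We claim that
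\begin{equation}\label{odds}
\PP(|u_{n+m+1}|\ge\beta\mid\cF_{n+m})\to\frac{\omega_m(s)}{1+\omega_m(s)}.
\end{equation}
Along the orbit of $z=\theta_{n+m}+\beta\zeta$ we have $W_n/\beta\to H(\zeta)=(\zeta^2-m)^{1/2}+s$. This function vanishes at $\zeta_0=-\operatorname{sgn}(s)(m+s^2)^{1/2}$, and $W_n$ vanishes at $\zeta_c=(x_{n,n+m}-\theta_{n+m})/\beta\to\zeta_0$. Near $0$ and near $\zeta_0$, the function $W_n$ continues analytically across the real axis. There Lemma \ref{local} and \eqref{prod} give
\[
|\psi_{n+m}'(z)|=(1+o(1))\,Q_n\,|W_n/\beta|\,|H'(\zeta)|.
\]
So within a small distance $d$ of $0$ and of $\zeta_0$, up to factors $1+O_{s,m}(d)+o(1)$, the ratio $|\psi'_{n+m}|/Q_n$ equals
\[
\Big(\frac{m+s^2}{m}\Big)^{1/2}|\zeta|\qquad\text{and}\qquad\frac{m+s^2}{s^2}\,|\zeta-\zeta_c|
\]
respectively. Since $\im\zeta=\sigma/\beta\to0$, the mass of the second window divided by that of the first is $\omega_m(s)(1+O_{s,m}(d)+o(1))$.

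The history lies in $\cR_{n+m}(L')$ for some $L'=L'(L,s)$, and $\sum_{k\ne n}r_{k,n+m}^\eta\to0$. By \eqref{hbound}, the two windows together have probability $1-o(1)$. As $|\zeta_0|>1$, letting $d\to0$ proves \eqref{odds}.

\medskip\emph{Step 3: summation.} Let $E_n$ be the event that $n$ is calm, $|u_{n+1}|\ge\delta\beta$ and $\tau\le n+1+M$. For small $c$ these events are disjoint. By \eqref{mid}, with conditional probability $1-o(1)$ none of $|u_{n+2}|,\dots,|u_{n+M}|$ lies in $(\beta/\log N,\beta)$. So \eqref{calm}, \eqref{odds} and bounded convergence give, at calm times,
\begin{equation}\label{En}
\PP(E_n\mid\cF_n)=\kappa_{\delta,M}\,p+o(p)+O_L(P_n+e_n).
\end{equation}
Here $\kappa_{\delta,M}$ is $\kappa_\eta$ with the integral restricted to $s\ge\delta$ and the product to $m\le M$.

Let $P_n'$ be the part of $P_n$ coming from those $k$ with $|u_{k+1}|<\delta\beta$ or $n-k>M$. At calm times $P_n'=P_n$. By \eqref{dom},
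\begin{equation}\label{Pprime}
\EE\sum_{n<\chi\wedge N}P_n'\lesssim\delta^{\eta+1}+M^{1-\eta}.
\end{equation}

We compare $\{\tau\le m\}$ with $\bigcup_{n<m}E_n$. By \eqref{mid}, the union occurs together with $\tau>m$ with probability $O(Mp\delta^{1-\eta})=o(1)$. Conversely, if $\tau\le m$ and the union does not occur, then one of the following holds.
\begin{itemize}
\item We have $\chi<\tau$. This has probability at most $A/L+o(1)$.
\item Some $n<\chi\wedge N$ is not calm and has $\delta\beta\le|u_{n+1}|<\beta$. This has probability $o(1)$ by Step 1.
\item The time $n=\tau-1<\chi$ is not calm, and the last $M$ increments up to time $n$ are smaller than $\delta\beta$. Then $P_n=P_n'$. By \eqref{hbound}, \eqref{Pprime} and Step 1, this has probability at most $A_L(\delta^{\eta+1}+M^{1-\eta})+o(1)$.
\end{itemize}
Also $p\sum_{n<N}\PP(\tau>n,\ n\text{ not calm})\le A/L+o(1)$. Summing \eqref{En}, we find that the error in \eqref{renew} is at most
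\[
A/L+A_L(\delta^{\eta+1}+M^{1-\eta})+A|\kappa_\eta-\kappa_{\delta,M}|+o(1).
\]
Let $c\to0$, then $\delta\to0$ and $M\to\infty$, and finally $L\to\infty$.

\medskip\emph{Step 4: the case $\eta=1$.} Now $N/I\lesssim1/\log N$, and \eqref{dom} gives
\[
\EE\sum_{k\le N}\min\{|u_k|,\beta/\log N\}\,\mathbf 1_{\{|u_k|<\beta\}}=o(\beta/\log N).
\]
So with probability $1-o(1)$, every $n<\tau\wedge N$ satisfies $U:=\sum_{k\le n}|u_k|\le\beta/\log N$. Such histories lie in $\cR_n(2)$, and the sum of $P_n$ over such $n$ is $O(1/\log N)$. By \eqref{hbound}, the times $n<N/\log N$ contribute $o(1)$ to \eqref{renew}. It thus suffices to show, for such a history with $n\ge N/\log N$, that
\begin{equation}\label{crit}
\PP(|u_{n+1}|\ge\beta\mid\cF_n)=p+o(p)+O(P_n+e_n).
\end{equation}

Put $\delta=(\log N)^{-1/2}$ and consider the orbit of $\theta_n+x+i\sigma$. Let $B$ be the set of $x$ for which $|x|\ge\delta\sqrt{nc}$, or $|V_k|\le\delta\beta$ for some $1\le k<n$. Off $B$, the product over $k$ in \eqref{prod} is $1+o(1)$. Moreover, by \eqref{F},
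\[
\cos^2(V_0/2)=e^{nc}\cos^2(W_n/2)+O(U)=e^{nc}+o(nc).
\]
Hence $e^{\im V_0}/|\sin(V_0/2)|$ is independent of $x\notin B$ up to a factor $1+o(1)$. Since $|\psi_n'|=e^{\im V_0}|Z_0'|$, the same is true of $h_n/g$. Suppose that $\int_Bg=o(p)$. Then \eqref{hbound} gives $\int_Bh_n\le o(p)+A(P_n+e_n)=o(1)$. This forces $h_n/g\to1$ off $B$, and \eqref{crit} follows.

It remains to bound $\int_Bg$. The set $\{|x|\ge\delta\sqrt{nc}\}$ has $g$-mass $O(I^{-1}\log\log N)=o(p)$. If $|V_k|\le\delta\beta$, then $W_{k+1}=\pm\beta+O(\delta^2\beta)$ by \eqref{F}. Consider the real solution started from $\theta_{k+1}\pm\beta$ at time $(k+1)c$. It stays at distance at least $\beta/2$ from the driving function. Each step changes this distance by a $1$-Lipschitz map, so its final value is at least $\beta_{(n-k)c}-U\gtrsim\beta\sqrt{n-k}$. By \eqref{prod}, the forward flow has derivative $O((n-k)^{-1/2})$ along this solution. Lemma \ref{disc} therefore confines $x$ to two intervals of length $O(\delta^2\beta/\sqrt{n-k})$, at distance $\gtrsim\beta\sqrt{n-k}$ from $0$. Summed over $k$, their $g$-mass is $O(\delta^2I^{-1}\log N)=o(p)$.

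\medskip\emph{Step 5: the shape.} Let $Np\to0$. Then $\PP(\tau\le N)\to0$. Since $\beta N^{1/2-\mu}\to0$, Proposition \ref{reg} gives $\max_{n\le N}|\theta_n-\theta_1|\to0$ in probability. By \cite[Proposition 3]{STV}, uniformly close driving functions on $[0,T]$ give Loewner maps that are uniformly close on $\{|z|>r\}$. This proves convergence of the maps.

By \eqref{parts}, the part of $K_n$ outside the closed unit disk satisfies $|\arg z-\theta_1|\le\max_k|\theta_k-\theta_1|$ and $|z|\le1+d(nc)$. By Koebe's theorem, $K_n$ comes within $A(r-1)|\Phi_n'(re^{i\theta_1})|$ of $\Phi_n(re^{i\theta_1})$ for $1<r<2$. Since $|f_t'(r)|\le e^t$, it comes within $O(r-1)+o(1)$ of the tip of the limiting slit. As $K_n$ is connected and $r$ is arbitrary, Hausdorff convergence follows.
\end{proof}

\subsection{Fluctuations of the angles}
\begin{proof}[Proof of Theorem \ref{fluct}]
By Theorem \ref{main} and \eqref{dom},
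\begin{equation}\label{half}
\sum_{n<N}\PP(n<\tau,\ |u_{n+1}|>\beta/2)\le\PP(\tau\le N)+ANp\to0.
\end{equation}
If $1<\eta<3$, then $m_2\lesssim p$, and \eqref{l1} gives $\int|h_n-g|\lesssim p+\PP(|u_{n+1}|>\beta/2\mid\cF_n)$. By \eqref{half}, a stepwise maximal coupling with the i.i.d.\ sequence succeeds with probability $1-o(1)$.

Let $\eta>3$. In the coupling of Section \ref{aux}, $u$ and $\hat u$ agree up to time $N$ with probability at least $1-A/L-o(1)$. So it suffices to treat $\hat u$ for each fixed $L$. By \eqref{hhat} and dominated convergence, the conditional variance of $\hat u_{n+1}/\sigma$ tends uniformly to
\[
\int_{\mathbb R} x^2(1+x^2)^{-\eta/2}dx\Big/\int_{\mathbb R}(1+x^2)^{-\eta/2}dx=\frac1{\eta-3}.
\]
The bound $\hat h_n\lesssim g$ gives the Lindeberg condition. The martingale invariance principle thus applies to the centered increments.

The drift $\int x\,\hat h_n(x|u)\,dx$ is odd in $u$, and by \eqref{wass} it is $\varrho$-Lipschitz for $|\cdot|_n$. By Lemma \ref{conc}, a sum of $j$ consecutive drifts has second moment $O(\varrho^2\sigma^2j)$. Splitting into dyadic blocks, the largest partial sum of drifts has expected modulus $O(\varrho\sigma\sqrt N\log N)$. This is $o(\sigma\sqrt N)$ by \eqref{mom}.
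\end{proof}

\subsection{Splitting at the threshold}
Carleson and Makarov \cite{CM} showed that in a deterministic chordal model, two competing arms both survive when $\eta<2$ (in the present parametrization; see \cite[Section 2]{Hig2}). We show that this mechanism carries a single misplaced particle up to macroscopic scale.

Suppose that $N/4\le n_0\le N/2$, that $(u_2,\dots,u_{n_0})\in\cR_{n_0}(L)$, and that $u_{n_0+1}\in[\beta,2\beta]$. At time $t_0=n_0c$ define two \emph{tips}, $a=\theta_{n_0}$ and $b=\theta_{n_0+1}$. Each particle $i>n_0$ joins the \emph{arm} whose tip is nearer to $\theta_i$. At the start of step $i$ this tip jumps to $\theta_i$, by an amount $v_i$, and it stays there during the step. Meanwhile the other tip is \emph{idle} and follows \eqref{ode}. Note that $v_{n_0+1}=0$.

Call $i-n_0$ the \emph{rank} of particle $i$. For $j\ge1$, call the ranks in $(2^j,2^{j+1}]$ a \emph{block}. The history at time $n=n_0+m$ is a \emph{fork} if $1\le m\le\delta N$, $\sum_{i\le n}|v_i|\le\delta_0\beta$, and every completed block contains particles of both arms. Let $j_{i,n}$ be the number of particles among $i,\dots,n$ that lie in the same arm as $i$. We discard the null event on which some angle equals the current preimage of an old tip. The following lemma is proved in Section \ref{twoarm}.

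\begin{lemma}\label{fork}
If $\delta$ and $\delta_0$ are small, every fork satisfies the following. The constants depend on $L$, but not on $\delta$, $\delta_0$ or $q$.
\begin{itemize}
\item[(i)] There are real points $y_k$ such that, for $\im z=\sigma$,
\[
\frac1{|\psi_n'(z)|}\lesssim\frac1{\|z-a\|}+\frac1{\|z-b\|}+\max_{k<n_0}\frac{r_{k,n_0}}{\|z-y_k\|}+\max_{n_0<i\le n}\frac{v_i^2}{\beta^2j_{i,n}\|z-y_i\|}.
\]
\item[(ii)] For either tip $x$, $|\psi_n'(x+i\sigma)|\lesssim\sigma m$. If its arm contains at least $qm/4$ particles with rank in $(m/4,m]$, where $0<q\le1$, then $|\psi_n'(x+i\sigma)|\lesssim\sigma q^{-1/2}$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{split}]
By \eqref{dom}, $\EE(P_{n_0};n_0<\tau)\lesssim1/N$. By Theorem \ref{main} and Proposition \ref{reg}, we can fix $L$ so large that $\{n_0<\chi,\ P_{n_0}\le L/N\}$ has probability bounded below, uniformly for $n_0\in[N/4,N/2]$. Constants may now depend on $L$ and $\lambda$. On this event, \eqref{jensen} and Lemma \ref{key} give $\PP(u_{n_0+1}\in[\beta,2\beta]\mid\cF_{n_0})\gtrsim p\asymp1/N$. The resulting events are disjoint for different $n_0$, so one of them occurs with probability bounded below. We condition on such a history.

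For a fork, Lemma \ref{fork}(i) bounds $\int|\psi_n'(x+i\sigma)|^{-\eta}dx$ by $AI\asymp\sigma^{1-\eta}$. By part (ii) and \eqref{D1}, the next angle falls within $\sigma$ of a prescribed tip with probability $\gtrsim m^{-\eta}$. Call a block \emph{balanced} if each arm receives at least a fraction $q$ of it. If the last completed block is balanced, then the probability is at least $A^{-1}q^{\eta/2}$, and the integral above is at least $A^{-1}q^{\eta/2}I$. Because $\eta<2$, we can fix $q<1/4$ with
\[
A^{-1}q^{\eta/2}\ge2q.
\]
Choose $j_0\ge2$ with $\sum_{j\ge j_0}2\exp(-2q^22^j)\le1/4$. With probability bounded below, the first $2^{j_0}$ particles alternate between the arms and have $|v_i|\le\sigma$. We condition on such a start as well.

Stop when $\sum|v_i|>\delta_0\beta$, or a completed block is unbalanced, or $m=\lfloor\delta N\rfloor$. Until then, each arm receives the next particle with conditional probability at least $2q$. By Hoeffding's inequality, an unbalanced block stops the process with probability at most $1/4$.

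Let $\Xi=\EE\sum\min\{|v_i|/\beta,1\}$, where the sum runs up to and including the stopping time. By Lemma \ref{fork}(i), the conditional expectation of the term with $i=n+1$ is at most
\[
A_q\Big(m_1+p+P_{n_0}+\sum_{n_0<i\le n}|v_i/\beta|^{2\eta}j_{i,n}^{-\eta}\Big).
\]
The first three terms are $O(1/N)$, since $1>\eta-1$. For fixed $i$, the counter $j_{i,n}$ keeps each of its values for an expected time at most $1/(2q)$. Summing over $n$ gives
\[
\Xi\le o(1)+A_q\delta+A_q\delta_0^{2\eta-1}\,\Xi.
\]
Choose $\delta_0$, and then $\delta$, so small that $\Xi\le\delta_0/4$. With probability at least $1/2$, the history at $m=\lfloor\delta N\rfloor$ is then a fork with all completed blocks balanced.

On this event, consider the last completed block. At its start $b-a\gtrsim\sqrt\delta$, by \eqref{gap} below. Apart from the jumps $v_i$, the tip $a$ decreases and the tip $b$ increases. So the block contains two sets, each of $\gtrsim q\delta N$ angles, at distance $\gtrsim\sqrt\delta$ from each other on the circle. Since $f_c(z)=e^cz+2(e^c-1)+O(1/z)$, the constant Laurent coefficient of $\Phi_N$ is
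\[
\sum_{k\le N}\nu_ke^{i\theta_k},\qquad \nu_k=2(e^c-1)e^{(k-1)c}\asymp1/N.
\]
For each $f^\theta_{cN}$ this coefficient has modulus $\sum\nu_k$. But
\[
\Big(\sum\nu_k\Big)^2-\Big|\sum\nu_ke^{i\theta_k}\Big|^2=\sum_{k,l}\nu_k\nu_l\big(1-\cos(\theta_k-\theta_l)\big)\gtrsim q^2\delta^3 .
\]
The coefficient is the mean of the map over $|z|=r$, so the theorem follows.
\end{proof}

\section{Estimates along the Loewner flow}\label{det}
\subsection{H\"older driving functions}\label{onearm}
In this section constants may depend on $L$. We use two elementary facts. First, for any real constant $\xi^0$, \eqref{ode} and \eqref{parts} give
\begin{equation}\label{cons}
\partial_t\log\Big(Z'\sin\frac{Z-\xi^0}2\Big)=-\frac12+\frac{\cos(w/2)\,\sin((\xi^0-\xi_t)/2)}{2\sin^2(w/2)\,\sin((Z-\xi^0)/2)}.
\end{equation}
Second, for an absolutely continuous function $\phi$ of a real variable $j\ge1$,
\begin{equation}\label{comp}
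\phi(1)\gtrsim1\quad\text{and}\quad\phi'\gtrsim\min\{1,\phi\,j^{2\mu-1}\}\qquad\text{imply}\qquad\phi\gtrsim j.
\end{equation}
Indeed, for small $\alpha$, a first crossing $\phi(j)=\alpha j$ could only occur at large $j$. There $\phi'\gtrsim\min\{1,\alpha j^{2\mu}\}$ would give $\phi'>\alpha$, which is impossible.

\begin{proof}[Proof of Lemma \ref{key}]
Note that the oscillation of $\xi$ on $[0,nc]$ is $o(1)$.

(i) Put $j=n+1-t/c$. Backward in time, $\re Z$ moves toward $\xi_t$, so $|X|\lesssim\beta j^{1/2-\mu}$. By \eqref{parts}, $-\partial_tY^2\asymp Y^2/(X^2+Y^2)$. Applying \eqref{comp} to $Y^2/\beta^2$ gives $Y\asymp\beta\sqrt j$. With $\xi^0=\theta_n$, the last term in \eqref{cons} is $O(c^{-1}j^{-1-\mu})$, which has bounded integral in $t$. Hence $|Z'|\,|Z-\theta_n|\asymp\beta$, and (i) follows.

(ii) Let $z=\theta_n+x+iy$. By symmetry we may assume $0\le x\le\pi$. By \eqref{parts} and Gronwall's inequality, there is $\alpha=\alpha(T)>0$ such that $x\ge\pi-\alpha$ implies $|X-\pi|\le1$ along the whole orbit. In that case $|\psi_n'(z)|\asymp1$. So assume $x<\pi-\alpha$.

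Put $\beta'=(1-\frac1{2L})\beta$. Let $k$ be the largest index in $\{1,\dots,n\}$ with
\[
\re W_k<\beta'+\im W_k,
\]
and let $k=0$ if there is none. Then $0<X\le\pi-\alpha/2$ on $(kc,nc]$. If $k\ge1$, then $\re W_k>-\beta$, and we claim that
\begin{equation}\label{land}
|\psi_k'(Z_k)|\gtrsim\min\{1,|W_k|/\sqrt{nc}\}.
\end{equation}
If $\im W_k\ge\beta/(2L)$, then $|W_k|\asymp\im W_k$, and \eqref{D3} applies. Otherwise $|\re W_k|\le\beta$, and we use Lemma \ref{tip} together with \eqref{D3}. This proves \eqref{land}, and with it the case $k=n$.

Let $k<n$. We next show that
\begin{equation}\label{before}
x\gtrsim\beta\sqrt{n-k},\qquad |V_k|\lesssim x,\qquad |Z_k'|\asymp x/|V_k|.
\end{equation}
For $k<l<n$ we have $\re V_l\ge\beta/(2L)+\im V_l$. Within a step, $X$ increases and $Y$ decreases with $t$. Hence $X\ge\beta/(2L)+Y$ on $[(k+1)c,nc]$, and there $\partial_t\re Z\gtrsim1/X$.

On this interval put $j=t/c-k$ and $R=\re Z-\theta_{k+1}$. Then $R\ge\beta'$ and $|X-R|\le L\beta j^{1/2-\mu}$. So \eqref{comp} applies to $R^2/\beta^2$ and gives $R\gtrsim\beta\sqrt j$. As $X\ge\beta/(2L)$, it follows that $X\asymp R$. Taking $t=nc$ gives the first part of \eqref{before}. The second part holds because $\re V_k\le R(nc)\asymp x$ and $\im V_k\lesssim y+\beta\sqrt{n-k}\lesssim x$. For the third, take $\xi^0=\theta_{k+1}$ in \eqref{cons}. The last term vanishes during step $k+1$ and is $O(c^{-1}j^{-1-\mu})$ afterwards. Integrating over $[kc,nc]$ completes the proof of \eqref{before}.

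If $k=0$, then $|\psi_n'(z)|\ge|Z_0'|\gtrsim1$. If $k\ge1$, then \eqref{land} and \eqref{before} give
\begin{equation}\label{almost}
\frac1{|\psi_n'(z)|}\lesssim1+\frac{\sqrt{nc}}{|W_k||Z_k'|}\asymp1+\frac{\sqrt{nc}}x\,\frac{|V_k|}{|W_k|}.
\end{equation}
Put $\rho=|u_{k+1}|/(2L)$. If $|W_k|\ge\rho/2$, then $|V_k|\lesssim|W_k|$. Since $x\asymp\|z-\theta_n\|$, we are done in this case.

Suppose that $|W_k|<\rho/2$, so that $|V_k|\asymp|u_{k+1}|$. A real solution moves away from the driving function during each step, and ends the step at distance at least $\beta$ from it. So the solution started from $\theta_k$ at time $kc$ stays at distance at least $\min\{|u_{k+1}|,\beta/L\}\ge2\rho$. Lemma \ref{disc} gives $|z-x_{k,n}|\asymp|W_k|/|Z_k'|$. By \eqref{before},
\[
\frac1{|W_k||Z_k'|}\asymp\frac{|Z_k'|^{-2}}{|z-x_{k,n}|}\lesssim\frac{r_{k,n}}{|z-x_{k,n}|}.
\]
Inserting this in \eqref{almost} proves (ii).
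\end{proof}

\subsection{Driving functions with two arms}\label{twoarm}
Consider a fork. Put $s=t-t_0+c$, which ranges over $[c,s_n]$ with $s_n=(m+1)c$. Between jumps, the gap $D=b-a$ solves $\partial_tD=\cot(D/2)$, and so does $\beta_s$. This flow is monotone and $1$-Lipschitz, so $\beta_s-\delta_0\beta\le D\le\beta_s+2\beta$. Thus
\begin{equation}\label{gap}
D\ge3\beta/4,\qquad D\asymp\sqrt s,\qquad 4/D^2=1/s+O(1+\beta s^{-3/2}),
\end{equation}
and both tips lie within $O(\sqrt s)$ of $\theta_{n_0}$.

Let $x(t)$ be a real solution, and put $w_0=x-\xi_t$. If $|w|,|w_0|\le3$, then
\begin{equation}\label{rates}
-\partial_t\log(Z-x)=\frac2{ww_0}+O(1),\qquad -\partial_t\log Z'=\frac2{w^2}+O(1),\qquad -\partial_t\log Y=\frac2{|w|^2}+O(1).
\end{equation}
For the tip that is not idle, \eqref{cons} gives instead
\begin{equation}\label{active}
\partial_t\log|wZ'|=O(1).
\end{equation}
An idle period contains no complete block, so $s$ changes by a bounded factor during it. Within $\beta/4$ of an idle tip $x$, the rates \eqref{rates} are $O(1/s)$. Hence there is a constant $\alpha_0\in(0,1/8)$ with the following property.

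\begin{quote}
$(*)$ Suppose a solution is within $2\alpha_0\beta$ of a tip at the end of an idle period of that tip. Then it is within $\beta/4$ of the tip at all earlier times of the period at which it is defined. Over those times, its distance to the tip and $|Z'|$ change by bounded factors.
\end{quote}
We take $\delta_0\le\alpha_0$.

\begin{proof}[Proof of Lemma \ref{fork}(i)]
Take $|\re z-\theta_{n_0}|\le\pi$. For $i>n_0$, let $\zeta_i=Z_{i-1}-(\theta_i-v_i)$. This is the position of the orbit relative to the jumping tip, just before its jump.

\medskip\emph{Case 1: $|\zeta_i|\le|v_i|/4$ for some $i$.} Use $(*)$ to go back to the end of the previous step of this arm, or to $t_0$ if there is none. Applying Lemma \ref{tip} and \eqref{D3} at that time gives $|\psi'_{i-1}(Z_{i-1})|\gtrsim|\zeta_i|$.

Let $x(t)$ be the real solution started from $\theta_i-v_i$ at time $(i-1)c$, and put $y_i=x(nc)$. It starts at distance at least $3\beta/4$ from the other tip, and it ends every step at distance at least $\beta$ from $\xi_t$. By $(*)$, it is at distance at least $2\alpha_0\beta$ from each tip that is about to make a later jump. So no tip crosses it, and $\|x-\xi_t\|\ge|v_i|$ throughout. Let $G'$ be the derivative of the flow along $x$. Lemma \ref{disc} gives
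\[
\frac1{|\psi_n'(z)|}\lesssim\frac1{|\zeta_i||Z_{i-1}'|}\asymp\frac{(G')^2}{|z-y_i|}.
\]
Let $t'$ be the time spent on steps of this arm since $(i-1)c$. Steps of the other arm bring $x$ closer to the tip of this arm. So the distance between them is at most $(v_i^2+4t')^{1/2}$ during step $i$, and at most $2\sqrt{t'}+\beta$ afterwards. By \eqref{parts},
\[
G'\le\exp\Big(-\int_0^c\frac{2\,dt'}{v_i^2+4t'}-\int_c^{cj_{i,n}}\frac{2\,dt'}{(2\sqrt{t'}+\beta)^2}\Big)\lesssim\frac{|v_i|}{\beta\sqrt{j_{i,n}}}.
\]
This gives the last term in (i).

\medskip\emph{Case 2: $|\zeta_i|>|v_i|/4$ for all $i$.} Let $\cT(t)$ consist of the two tips and possibly one further real solution, all repeated with period $2\pi$. Put $d=\dist(Z,\cT)$ and $J=d\,|Z'|$. We claim that
\begin{equation}\label{J}
J(t_0)\gtrsim J(nc)=\dist(z,\cT(nc)).
\end{equation}
This suffices. Indeed, apply Lemma \ref{key}(ii) to $\psi'_{n_0}(Z_{n_0})$, absorbing its constant term into $1/\|Z_{n_0}-\theta_{n_0}\|$. For the $k$th pole, use \eqref{J} with the real solution started from $x_{k,n_0}$, and let $y_k$ be its final value. Since $r_{k,n_0}\le1$, we obtain the first three terms in (i).

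If $|z-\theta_{n_0}|\ge1$, the orbit stays at distance at least $1/2$ from the tips. The flow is then uniformly bi-Lipschitz near the orbit, and \eqref{J} follows. Otherwise, follow the orbit backward, and stop at the first time with $Y\ge d/2$, or at $t_0$. If we stop before $t_0$, the monotonicity of $|Z'|\tanh(Y/2)$ shows that $J(t_0)\ge Y(t_0)|Z'(t_0)|$ is at least a constant times the value of $J$ at the stop. So it remains to bound the loss in $J$ up to the stop.

Consider first the times between jumps. If the nearest point of $\cT$ is $\xi_t$, then \eqref{active} applies. If it is another point $x$, then $w_0$ has the sign of $X$ and $|w_0|\le2|X|$. Also $|X|\ge Y$, because $|w|\ge d>2Y$. So $2/(ww_0)$ and $2/w^2$ have nonnegative real parts, and \eqref{rates} gives $-\partial_t\log J\ge-A$.

Passing backward through jump $i$ multiplies $d$ by at least $|\zeta_i|/(|\zeta_i|+|v_i|)\ge1/5$. The product of these factors over the jumps with $|\zeta_i|\ge2\alpha_0\beta$ is bounded below, since $\sum|v_i|\le\alpha_0\beta$. At most one other jump is met before the stop. Indeed, after such a jump, $(*)$ keeps the orbit within $\beta/4$ of that tip, and so at least $\beta/2$ from the other tip. This lasts until we reach $t_0$ or the previous step of the same arm. By the first inequality of Lemma \ref{tip}, we stop during that step. This proves \eqref{J}.
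\end{proof}

\begin{proof}[Proof of Lemma \ref{fork}(ii)]
Let $x(t)$ be the tip in question. Follow the orbit of $x(nc)+i\sigma$ backward, and put $\zeta=Z-x$ and $J=|\zeta Z'|$. Thus $J(nc)=\sigma$. Call the steps and jumps of this arm \emph{own}. Fix a small constant $\alpha_1>0$. Let $s_*$ be the largest $s$ with $Y\ge\alpha_1\sqrt s$, and let $s_*=c$ if there is none. Since $Y$ is monotone,
\begin{equation}\label{err}
\int_{s_*}^{s_n}Ys^{-3/2}\,ds\le2\alpha_1,\qquad \int_c^{s_n}\beta s^{-3/2}\,ds\lesssim1.
\end{equation}

We first check that $|\re\zeta|\le Y$ for $s\ge s_*$. While this holds, the angle between $\zeta$ and the vertical evolves backward in time as follows. It decreases during own steps. During other steps it changes at rate $O(1+Ys^{-3/2})$, by \eqref{rates}. Since $-\partial_tY^2\ge1$ during own steps, we have $Y\ge\sqrt c$ at each own jump, so such a jump changes the angle by $O(|v_i|/\beta)$. In total the angle is $O(\alpha_1+\delta+\delta_0)$. For small constants this is less than $\pi/4$, so the inequality persists.

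Let $\mathcal E=1+(Y+\beta)s^{-3/2}$. By \eqref{gap}, \eqref{rates} and \eqref{active}, for $s\ge s_*$,
\[
-\partial_t\log J\le\frac1s+A\mathcal E,\qquad -\partial_t\log(sY^2)\ge\frac{\mathbf 1_{\rm own}}{Y^2}-A\mathcal E.
\]
The own jumps together change $J$ by a bounded factor. By \eqref{err}, at $s=s_*$ we therefore have
\begin{equation}\label{phase}
J\lesssim\sigma\,\frac{s_n}{s_*},\qquad s_*^2\ge s_*Y^2\gtrsim\int_{s_*}^{s_n}s\,\mathbf 1_{\rm own}\,ds.
\end{equation}
We always have $s_n/s_*\le m+1$. Under the hypothesis on $q$, either $s_*\ge s_n/8$ or the last integral is $\gtrsim qs_n^2$. In both cases $s_n/s_*\lesssim q^{-1/2}$. It thus remains to bound $|\psi_n'(x(nc)+i\sigma)|$ by a constant times the value of $J$ at $s_*$.

Suppose that $s_*>c$. For $s\le s_*$ we have $Y\gtrsim\sqrt{s_*}$, so $|\partial_t\log J|\lesssim(ss_*)^{-1/2}$. This has bounded integral, and the jumps again contribute a bounded factor. At time $t_0$ we have $Y\gtrsim\sqrt{s_*}\gtrsim\beta+|\re Z-\theta_{n_0}|$, because $\re Z$ moves toward the tips. So \eqref{D1}, \eqref{D2} and $Q_{n_0}\asymp\beta$ give $|\psi_{n_0}'(Z_{n_0})|\lesssim Y\le|\zeta|$.

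Suppose that $s_*=c$. Then $Y(t_0)\le\alpha_1\sqrt c$, so there has been no own step. Hence $x(t_0)=\theta_{n_0}$ and $|\zeta|\le\beta/2$ at time $t_0$, and Lemma \ref{tip} gives $|\psi_{n_0}'(Z_{n_0})|\lesssim|\zeta|$ again.

In both cases $|\psi_n'(x(nc)+i\sigma)|\lesssim J(t_0)$, and \eqref{phase} completes the proof.
\end{proof}

\end{document}
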